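\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\newcommand{\problembox}[4]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Parameter:} #3\\ \textbf{Question:} #4
\end{minipage}}\par\medskip}

\title{Short Proofs of XNLP-completeness for Problems on Graphs with a Linear Structure}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Problems, reductions and completeness}
\keywords{XNLP, pathwidth, linear clique-width, linear mim-width, bandwidth}

\begin{document}
\maketitle

\begin{abstract}
Bodlaender, Groenland, Jacob, Jaffke and Lima proved that a range of classical
problems are XNLP-complete when parameterized by pathwidth, linear clique-width,
their logarithmic versions, or linear mim-width. We give a much shorter proof.
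One constraint problem is encoded in two ways, by counting and by bits, and each
of these problems follows from an encoding with at most one small gadget.

The argument also lowers the number of colors needed for hardness under linear
mim-width from five to three. For their remaining problem, \textsc{Bipartite
Bandwidth}, we simplify the proof of completeness on trees and on connected
graphs, and show that disconnected graphs must be excluded unless
$\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}
A $W[1]$-hardness proof shows that a problem is unlikely to be fixed-parameter
tractable, but it does not locate the problem in a complexity class. For many
problems on path-like graphs the right class is XNLP~\cite{EST,BGNS}, which
captures nondeterministic computation in time $f(k)|x|^{O(1)}$ and space
$f(k)\log|x|$. Hardness for XNLP implies hardness for every $W[t]$. Under a
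conjecture of Pilipczuk and Wrochna~\cite{PW}, it also rules out XP algorithms
that use only FPT space.

\subparagraph*{Linear width measures and logarithmic analogues.}
Bodlaender, Groenland, Jacob, Jaffke and Lima~\cite{BGJJL} established
completeness results for five linear width parameters. Their reductions start
from six different XNLP-complete problems, and most of them need their own
gadgets and their own width analysis. We start from two of the six. Apart from
\textsc{Bipartite Bandwidth}, all our hardness results come from
\textsc{Chained Multicolored Clique}.

\subparagraph*{Bipartite bandwidth.}
This problem asks whether the rows and the columns of a matrix can be permuted,
independently, so that the nonzero entries lie in a narrow band around the
diagonal. As in~\cite{BGJJL}, its hardness comes from \textsc{Bandwidth} on trees.

\subparagraph*{Our results.}
We reprove the main theorem of~\cite{BGJJL} in the following form.

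\begin{theorem}\label{thm:main}
Fix $q\ge3$. Each problem below is XNLP-complete.
\begin{enumerate}[(i)]
\item For pathwidth: \textsc{Capacitated Red-Blue Dominating Set} and
\textsc{Capacitated Dominating Set}.
\item For linear clique-width: \textsc{Max Cut}, \textsc{Coloring} and
\textsc{Maximum Regular Induced Subgraph}.
\item For logarithmic pathwidth and for logarithmic linear clique-width:
\textsc{$q$-Coloring} and \textsc{Odd Cycle Transversal}.
\item For linear mim-width: \textsc{Independent Set}, \textsc{Dominating Set},
\textsc{Feedback Vertex Set} and \textsc{$q$-Coloring}.
\item \textsc{Bipartite Bandwidth} on connected graphs, and already on trees.
\end{enumerate}
In addition, \textsc{Feedback Vertex Set} is XNLP-hard for both parameters
in~(iii).
\end{theorem}

The statement differs from the original in two places. Item~(iv) is proved
in~\cite{BGJJL} for $q\ge5$, and it is asked there whether three colors suffice.
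We know of no earlier answer. Item~(v) is stated there both for trees and
without a connectivity assumption. The latter form is false unless
$\mathrm{P}=\mathrm{NP}$ (\cref{prop:disconnected}). It becomes true if the
orderings may leave positions empty, and we cover that reading too
(\cref{rem:gaps}).

\subparagraph*{Related work.}
The closest work is~\cite{BGJJL} itself, and we point out below which of its
ideas we keep. Its reductions to \textsc{Max Cut}, \textsc{Coloring} and
capacitated domination start from orientation problems, whose hardness is
obtained in~\cite{BCW} through counter machines and all-or-nothing flows. A later
route to such flows uses Sidon sets~\cite{BS}. Recently, Bodlaender, Hanaka and
Otachi~\cite{BHO} proposed a bin packing problem as a common source of simple
XNLP-hardness proofs. They treat other target problems, and their source again
rests on an orientation problem. Our counting encoding has a similar role, but
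it is derived directly and needs none of these results.

\section{Overview of the results}
We now define the problems, split \cref{thm:main} by parameter, and indicate
where the proofs become shorter.

\subparagraph*{Parameterized by linear clique-width.}
\textsc{Max Cut} asks for a bipartition of the vertices with at least a given
number of crossing edges. \textsc{Coloring} asks for a proper coloring with a
given number of colors. \textsc{Maximum Regular Induced Subgraph} asks, given $D$
and $W$, for a $D$-regular induced subgraph on at least $W$ vertices. All three
are in XP for clique-width~\cite{Wanke,KR,BGP}, and $W[1]$-hardness of the first
two is due to Fomin et al.~\cite{FGLS14,FGLS10}.

\begin{theorem}\label{thm:lcw}
These three problems are XNLP-complete parameterized by linear clique-width.
\end{theorem}

The counting encoding asks us to select sets of tokens so that every bin receives
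$n$ tokens. Passing to the complement graph lets a matching do this counting for
\textsc{Coloring}, in place of the two-coloring gadget of~\cite{BGJJL} and its
$10$-expression. For regular subgraphs, one gadget replaces five.

\subparagraph*{Parameterized by pathwidth.}
Capacitated domination was shown to be $W[1]$-hard for treewidth by Dom et
al.~\cite{DLSV}.

\problembox{Capacitated Red-Blue Dominating Set}
{A bipartite graph with red and blue sides, a path decomposition of width $s$,
a capacity in $\{0,1,\dots\}$ for each red vertex, and a budget $h$.}{$s$.}
{Is there a set $S$ of at most $h$ red vertices such that every blue vertex can
be assigned to a neighbor in $S$, with no capacity exceeded?}

In \textsc{Capacitated Dominating Set} the graph is arbitrary, all vertices have
capacities and may belong to $S$, and every vertex must be assigned to a member
of $S$ in its closed neighborhood.

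\begin{theorem}\label{thm:pw}
Both problems are XNLP-complete parameterized by pathwidth.
\end{theorem}

\subparagraph*{Parameterized by logarithmic linear clique-width.}
If an $N$-vertex graph comes with a path decomposition or a linear expression of
width $s$, the logarithmic parameter is $\lceil s/\log N\rceil$. In
\textsc{Odd Cycle Transversal} and \textsc{Feedback Vertex Set} we may delete a
given number of vertices to obtain a bipartite graph or a forest, respectively.

\begin{theorem}\label{thm:log}
For either logarithmic parameter, \textsc{$q$-Coloring} ($q\ge3$) and
\textsc{Odd Cycle Transversal} are XNLP-complete, and \textsc{Feedback Vertex
Set} is XNLP-hard.
\end{theorem}

The connector and arrow gadgets that~\cite{BGJJL} adapts from~\cite{LMS} are not
needed. We use a variant of the textbook reduction from \textsc{Sat} to
\textsc{Independent Set}, with values written in binary.

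\subparagraph*{Parameterized by linear mim-width.}
Here $W[1]$-hardness goes back to~\cite{FGR,JKT}.

\begin{theorem}\label{thm:mim}
\textsc{Independent Set}, \textsc{Dominating Set}, \textsc{Feedback Vertex Set}
and \textsc{$q$-Coloring} ($q\ge3$) are XNLP-complete parameterized by linear
mim-width.
\end{theorem}

For three of these problems, the reduction is the one for \cref{thm:log} with
values written in unary. The membership proofs are direct and do not invoke the
dynamic programs of~\cite{BTV,JKT}.

\subparagraph*{Bipartite bandwidth.}
The last problem is the following.

\problembox{Bipartite Bandwidth}{A bipartite graph $(X,Y,E)$ and an integer $k$.}
{$k$.}{Are there bijections $\alpha\colon X\to[|X|]$ and
$\beta\colon Y\to[|Y|]$ with $|\alpha(x)-\beta(y)|\le k$ for all $xy\in E$?}

\begin{theorem}\label{thm:bw}
\textsc{Bipartite Bandwidth} is in XNLP on connected graphs and is XNLP-hard on
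trees.
\end{theorem}

\section{Preliminaries}
We write $[n]=\{1,\dots,n\}$. Logarithms have base $2$.

\subsection{The class XNLP and reductions}
A parameterized problem is in XNLP if a nondeterministic algorithm decides
$(x,k)$ within time $f(k)|x|^{O(1)}$ and space $f(k)\log|x|$, for a computable
$f$. Hardness refers to reductions that run in space $f(k)+O(\log|x|)$ and bound
the new parameter by a computable function of $k$.

All our reductions run in logarithmic space. Each output vertex is named by a
constant number of indices, and adjacency and order are decided by comparing and
counting indices. We do not repeat this check.

\subsection{Pathwidth, linear clique-width, and linear mim-width}
A \emph{path decomposition} is a sequence of vertex sets, called bags, such that
each vertex lies in a nonempty interval of bags and each edge lies in a bag. Its
width is the largest bag size minus one. A \emph{linear $s$-expression} builds a
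graph using $s$ labels and three operations: insert one labeled vertex, add all
edges between two different labels, and rename a label.

We work with vertex orders $v_1,\dots,v_N$ throughout. \emph{Cut $i$} separates
$V_i=\{v_1,\dots,v_i\}$ from the later vertices. Its \emph{boundary} consists of
the vertices of $V_i$ with a neighbor outside $V_i$. Two vertices of $V_i$ are in
the same \emph{class} if they have the same neighbors outside $V_i$. Thus a
boundary of size $s$ gives at most $s+1$ classes. The order has \emph{mim-width}
at most $w$ if, at every cut, the bipartite graph of crossing edges has no
induced matching with more than $w$ edges. As in~\cite{BGJJL}, the decomposition,
expression or order is part of the input, together with the bound on its width.

The next lemma is the logarithmic-space form of results of
Kinnersley~\cite{Kin} and Gurski~\cite{Gur}.

\begin{lemma}\label{lem:orders}
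The following conversions are possible in logarithmic space.
\begin{enumerate}[(a)]
\item A path decomposition of width at most $s$ to an order whose boundaries have
size at most $s$, and back.
\item A linear $s$-expression to its graph and an order with at most $s$ classes
per cut, and such an order to a linear $(s+1)$-expression.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Sort the vertices by their first bag. The first bag of $v_{i+1}$ then contains
the boundary of cut $i$. Conversely, let bag $i$ consist of $v_i$ and the boundary
of cut $i-1$.

(b) Use the order of insertion. Vertices with equal labels just before the
insertion of $v_{i+1}$ are in the same class of cut $i$. Adjacency of two vertices
is decided by following their labels through the expression.

Conversely, number the classes of each cut in the order of their first vertices,
and use these numbers as labels. They can be recomputed in logarithmic space.
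Insert $v_{i+1}$ with label $s+1$ and join it to the classes adjacent to it. Then
rename the labels $1,\dots,s+1$, in this order, to their numbers at cut $i+1$.
Old classes can only merge, so no number increases and no vertex is renamed twice.
\end{proof}

Our membership algorithms are \emph{sweeps}: in round $i$ they guess the role of
$v_i$ and update a small table. Each class of cut $i-1$ is either fully adjacent
or nonadjacent to $v_i$, and the classes of cut $i$ arise from these classes and
$\{v_i\}$ by merging. So a table can be indexed by class numbers.

\subsection{Starting problems}
In \textsc{Chained Multicolored Clique} we are given a graph with layers
$U_1,\dots,U_r$, whose edges lie within layers or between consecutive layers, and
a map from its vertices to $k$ colors. We must select a vertex of every color in
every layer so that the selection is a clique on each $U_i\cup U_{i+1}$. In
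\textsc{Bandwidth} we seek a bijection $f\colon V\to[|V|]$ with
$|f(u)-f(v)|\le k$ for every edge $uv$. Both are parameterized by $k$. The
following is the only XNLP-hardness result that we import.

\begin{theorem}[Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS}]
\label{thm:source}
\textsc{Chained Multicolored Clique} is XNLP-hard, and so is \textsc{Bandwidth}
on trees.
\end{theorem}

We restate the first problem in more convenient notation.

\problembox{Banded CSP}
{Variables $x_1,\dots,x_m$ with values in $[n]$, where $n$ is a power of two and
$4\le n\le m$, and a list of \emph{conflicts} $(i,a,j,a')$ with $i<j\le i+k$.}
{$k$.}{Is there an assignment such that no conflict has both $x_i=a$ and
$x_j=a'$?}

To obtain this form, take a variable for each layer and color, layer by layer.
Let its $n$ values name the vertices of that layer and color, with repetitions.
(If there is no such vertex, the answer is no.) Two variables whose vertices must
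be adjacent are less than twice the number of colors apart, and we list their
nonadjacent pairs as conflicts. Unconstrained variables ensure $m\ge n$. Hence
\textsc{Banded CSP} is XNLP-hard. In \cref{sec:lcw,sec:pw,sec:log,sec:mim}, the
letters $k,m,n$ refer to a fixed instance of it, called \emph{the CSP}.

\section{Problems parameterized by linear clique-width}\label{sec:lcw}
We first encode the CSP by counting. A \emph{token system} is a list of tokens,
partitioned in two ways: into \emph{options} and into \emph{bins}. A set of
options is \emph{exact} if its union contains exactly $n$ tokens of every bin, and
\emph{covering} if its union contains at least $n$ tokens of every bin. A bin is
\emph{open} at all list positions from its first token to its last. Testing
equality with two complementary counts is a standard device, used for example
in~\cite{DLSV}.

\begin{lemma}\label{lem:tokens}
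From the CSP we can compute a token system and an integer $g$ such that:
\begin{enumerate}[(a)]
\item if the CSP has a solution, there is an exact set of $g$ options;
\item if there is an exact set, or a covering set of at most $g$ options, the CSP
has a solution;
\item every option and every bin has at least $n$ tokens, each option is
consecutive in the list, and only $O(k^2)$ bins are open at any position.
\end{enumerate}
\end{lemma}
\begin{proof}
Create a \emph{group} of options for each variable, with one option per value.
Create another group for each pair $i<j\le i+k$, with one option per
nonconflicting pair of values. We may assume that no group is empty, since
otherwise the answer is no. Let $g$ be the number of groups. Each group has its
own bin, in which each of its options has $n$ tokens.

For each pair $e$ and each $i\in e$, create two more bins. The option $a$ of
variable $i$ has $a$ tokens in the first and $n-a$ in the second. An option of $e$
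that gives $x_i$ the value $a'$ has $n-a'$ tokens in the first and $a'$ in the
second. Together these two options contribute
\[ n+(a-a') \qquad\text{and}\qquad n-(a-a') \]
tokens. A solution of the CSP therefore selects an exact set, which proves~(a).
Under either hypothesis of~(b), the group bins force exactly one option from each
group. Both displayed numbers are at least $n$, so $a=a'$. The selected values
thus form a solution.

List the tokens option by option and group by group, in stages $j=1,\dots,m$.
Stage $j$ contains variable $j$ and the pairs $i<j$. A bin that is open in stage
$p$ belongs to the current group or to one of the $O(k^2)$ pairs with
$i\le p\le j$. The size bounds follow from the group bins and from
$\sum_a a\ge\sum_a(n-a)\ge n$.
\end{proof}

In the graphs built from this system, the tokens are vertices. Every other vertex
is either \emph{global} or belongs to an option, a bin or a token. We always use
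the following \emph{standard order}. The global vertices come first, followed by
one segment for each token $t$ in the list. The segment contains the vertices
belonging to the option or bin that starts at $t$, if any, then $t$, and then the
vertices belonging to $t$. At a cut inside or at the end of this segment, we call
$t$ and its option \emph{current}, and ``open'' means open at $t$.

By \cref{lem:orders}, \cref{thm:lcw} follows from the next three lemmas if the
standard orders have $O(k^2)$ classes per cut.

\subsection{Max Cut}
\begin{lemma}
\textsc{Max Cut} is XNLP-complete parameterized by linear clique-width.
\end{lemma}
\begin{proof}
For membership, guess the side of each vertex. Store the number of vertices of
each class on each side, and the number of edges cut so far.

For hardness we count with balanced cliques, as in~\cite{BGJJL}. Give each bin $b$
a set $P_b$ of $|b|$ new vertices and a set $P'_b$ of $2n$ new vertices, and make
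$Q_b=b\cup P_b\cup P'_b$ a clique. Give each option a vertex adjacent to its
tokens. Add two adjacent global vertices, one joined to all sets $P_b$ and the
other to all sets $P'_b$. Let $F$ be the set of edges outside the cliques. We ask
for a cut with at least $|F|+\sum_b(|b|+n)^2$ edges.

A bipartition reaches this value exactly when it cuts all of $F$ and halves every
$Q_b$. Cutting all of $F$ puts the sets $P_b$ on one side, say the left, and the
sets $P'_b$ on the right. It also keeps the tokens of each option together, and
it allows any set of options on the left. Then $Q_b$ is halved exactly when $n$
tokens of $b$ are on the left. So the value is reached if and only if an exact set
exists.

The boundary of a cut consists of global vertices, the vertex of the current
option, and members of $Q_b$ for open bins $b$. The latter form one class per bin.
\end{proof}

\subsection{Coloring}
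\begin{lemma}
\textsc{Coloring} is XNLP-complete parameterized by linear clique-width.
\end{lemma}
\begin{proof}
For membership we follow~\cite{KR}. For every set $J$ of classes, including the
empty set, count the colors that occur in precisely the classes of $J$. To color
$v_i$, guess a set $J$ with a positive counter and no class adjacent to $v_i$, and
move one color from $J$ to $J\cup\{\{v_i\}\}$. Then merge classes and add up the
corresponding counters. With $s$ classes this takes $O(2^s\log N)$ bits.

For hardness we describe the complement graph, which has the same classes, and
ask for a partition into cliques. Make each option a clique. Give each token a
new neighbor, its \emph{mate}. Give each bin $n$ \emph{clients}, adjacent to the
mates of its tokens. Add $g$ global \emph{hubs}, adjacent to all tokens. There are
no other edges. The number of cliques allowed is the number of mates and hubs.

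Suppose that an exact set of $g$ options is given. Put each of these options with
its own hub, and put every other token with its mate. In each bin $n$ mates remain
free, and we pair them with the $n$ clients.

Conversely, take such a partition. The mates and hubs form an independent set, so
each clique contains exactly one of them. The clique of a hub meets at most one
option. Select the at most $g$ options met in this way. A token of an unselected
option must share a clique with its mate. The neighbors of a mate are pairwise
nonadjacent, so its clique has at most two vertices. Hence the $n$ clients of a
bin use $n$ different mates of tokens in selected options. The selected set is
covering, and \cref{lem:tokens}(b) applies.

The boundary of a cut splits into the hubs, the clients of each open bin, the
current token, and the earlier tokens of the current option. Each of these sets
lies in one class.
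\end{proof}

\subsection{Maximum Regular Induced Subgraph}
\begin{lemma}
\textsc{Maximum Regular Induced Subgraph} is XNLP-complete parameterized by
linear clique-width.
\end{lemma}
\begin{proof}
For membership, guess which vertices are kept. Kept vertices of one class gain
the same neighbors later, so reject if their current degrees differ. Store their
number and their common degree for each class, and check both at the end.

For hardness, create one vertex for each bin. Join the tokens of each option into
a cycle, in list order. Give each token $t$ a clique of $2n$ new vertices. Make two
of them adjacent to the vertex of the bin of $t$, and the other $2n-2$ adjacent to
$t$. Set $D=2n$ and $W=\mu\,(1+n(2n+1))$, where $\mu$ is the number of bins.

Every vertex other than a bin vertex has degree exactly $D$. If a $D$-regular
induced subgraph contains such a vertex, it contains all its neighbors. So the
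subgraph consists of some whole options with their cliques, and of some bin
vertices, including all those adjacent to these cliques. A bin therefore has
exactly $n$ tokens in the subgraph if its vertex is present, and none otherwise.
Thus the subgraph has $1+n(2n+1)$ vertices for each bin vertex present, and size
$W$ forces an exact set of options. Conversely, an exact set, its cliques and all
bin vertices induce a $D$-regular subgraph of size $W$.

The boundary of a cut consists of vertices of open bins, at most two tokens, and
part of the clique of the current token. That part lies in one class.
\end{proof}

\section{Problems parameterized by pathwidth}\label{sec:pw}
The same token system gives capacitated domination, with gadgets close to those
of~\cite{DLSV,BGJJL}.

\begin{proof}[Proof of \cref{thm:pw}]
For membership, sweep the order from \cref{lem:orders}(a). In round $i$, guess
whether $v_i\in S$ and guess the assignments among $v_i$ and its earlier neighbors
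that involve $v_i$. Store $|S|$ and, for each boundary vertex, whether it is in
$S$, whether it has been assigned, and how many vertices it serves. Check its
requirements when it leaves the boundary, or at once if it never enters it.

For hardness, color the tokens blue. Give each option $o$ a red vertex of capacity
$|o|$, adjacent to its tokens. Give each bin $b$ a red vertex of capacity
$|b|-n+1$, adjacent to its tokens and to a new blue leaf. The budget is $g$ plus
the number of bins.

The leaves force all bin vertices into $S$, which leaves room for $g$ options.
Besides its leaf, a bin vertex can serve all but $n$ of its tokens. Hence a
solution exists if and only if there is a covering set of at most $g$ options. In
the standard order, with each leaf after its neighbor, a boundary contains only
red vertices of open bins and of the current option. So its size is $O(k^2)$.

For the uncolored problem we use the transformation of~\cite{BGJJL}. Let $R$ be
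the red side. Add a global vertex $z$ of capacity $|R|+2$, adjacent to $R$ and to
a new global blue leaf. Give all blue vertices capacity $0$ and raise the budget
by one. The leaf forces $z$ into $S$, and $z$ can serve itself, the leaf and all
of $R$. The other blue vertices can only be served by neighbors in $R$, so the
answer is unchanged. Boundaries grow by at most one.
\end{proof}

\section{Problems parameterized by logarithmic linear clique-width}\label{sec:log}
We now encode the CSP by bits. The code is left unspecified at first, because
\cref{sec:mim} uses the construction again.

A \emph{test} on words $u\in\{0,1\}^\ell$ is a conjunction of conditions
$u_p=\varepsilon$. A \emph{code} assigns to each value $a\in[n]$ a word $c(a)$ and
a nonempty set $T(a)$ of tests, such that:
\begin{description}
\item[(C1)] if $a'\ne a$, then $c(a')$ passes some test in $T(a)$;
\item[(C2)] for every word $u$ there is a value $a$ such that $u$ passes no test
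in $T(a)$.
\end{description}

Given a code, define a graph $H$ whose vertices are divided into \emph{parts}. For
each variable $i$ and position $p\in[\ell]$ there is a part with two \emph{bit
vertices} $(i,p,0)$ and $(i,p,1)$. For each conflict $(i,a,j,a')$ there is a part
with a \emph{test vertex} for each test in $T(a)$, applied to variable $i$, and
for each test in $T(a')$, applied to variable $j$. If this part has even size, we
duplicate one of its vertices, so that its size is odd and at least $3$. A test
vertex applied to variable $i$ is adjacent to $(i,p,1-\varepsilon)$ for each of
its conditions $u_p=\varepsilon$. There are no other edges. A \emph{transversal}
is a set with exactly one vertex in each part.

\begin{lemma}\label{lem:transversal}
The CSP has a solution if and only if $H$ has an independent transversal.
\end{lemma}
\begin{proof}
One vertex from each bit part spells a word for every variable. A test vertex has
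no neighbor among these vertices exactly when its test is passed. So an
independent transversal exists if and only if words can be chosen such that each
conflict has a passed test. Given a solution, the words $c(x_i)$ do this by~(C1).
Given such words, the values supplied by~(C2) form a solution.
\end{proof}

An \emph{extension} of $H$ is obtained by enlarging each part $P$ to a set $P^+$
of at most $2|P|$ vertices, adding edges inside the sets $P^+$, and adding $O(1)$
\emph{global} vertices with arbitrary neighbors.

\begin{lemma}\label{lem:extension}
For each of \textsc{Independent Set}, \textsc{Odd Cycle Transversal},
\textsc{Feedback Vertex Set} and \textsc{$q$-Coloring} ($q\ge3$), we can compute
an instance on an extension of $H$ that is positive if and only if $H$ has an
independent transversal.
\end{lemma}
\begin{proof}
Let $r$ be the number of parts. For \textsc{Independent Set}, make every part a
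clique and ask for $r$ vertices.

For the two deletion problems we borrow a gadget from the mim-width section
of~\cite{BGJJL}. Make every part $P$ a clique and add two nonadjacent vertices
joined to all of $P$. Add a global vertex $z$ adjacent to all of $H$. The budget
allows $3r+1$ vertices to remain. An independent transversal and the new vertices
induce a tree of this size. Conversely, a triangle-free set has at most three
vertices in $P^+$, and if it has three, exactly one of them lies in $P$. So a
triangle-free set of size at least $3r+1$ contains $z$ and a transversal, and the
transversal is independent.

For \textsc{$3$-Coloring}, add adjacent global vertices $z_2$ and $z_3$. Join
$z_2$ to all test vertices and $z_3$ to all bit vertices. Make each bit part an
edge. For each conflict part $P$, add a cycle of length $|P|$ and a perfect
matching between the cycle and $P$.

Consider a proper coloring, and name the colors so that $z_2$ and $z_3$ have
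colors $2$ and $3$. Every bit part contains color $1$. Every added cycle is odd,
so it has a vertex of color $3$, and the test vertex matched to it has color $1$.
Thus color class $1$ contains a transversal.

Conversely, give color $1$ to an independent transversal, color $2$ to $z_2$ and
the other bit vertices, and color $3$ to $z_3$ and the other test vertices. On each
cycle, give color $3$ to the vertex matched to the transversal, and color the
remaining path alternately with $1$ and $2$. This coloring is proper. For $q>3$,
add $q-3$ universal vertices.
\end{proof}

Order an extension as follows. The global vertices come first. Then, in stage
$j=1,\dots,m$, list the enlarged bit parts of variable $j$, followed by the
enlarged parts of the conflicts $(i,a,j,a')$. Each test vertex now comes after the
bit vertices adjacent to it, and at most $k$ stages after them. This gives the
following.

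\begin{observation}\label{obs:cross}
An edge crossing a cut in stage $j$ has a global endpoint, or lies inside the one
set $P^+$ that the cut splits, or joins a bit vertex of one of the variables
$j-k,\dots,j$ on the left to a test vertex on the right.
\end{observation}

\begin{proof}[Proof of \cref{thm:log}]
For membership, \cref{lem:orders} gives an order with at most $s+1$ classes per
cut, where $s$ is the given width. Guess a color for each vertex, and store the
set of colors that occur in each class. For \textsc{Odd Cycle Transversal}, use
two colors, allow deletions, and count them. This takes $O(s+\log N)$ bits, as
required.

For hardness, use the \emph{binary code}. Let $\ell=\log n$, let $c$ be a
bijection onto $\{0,1\}^\ell$, and let $T(a)$ consist of the $\ell$ tests
$u_p=1-c(a)_p$. A word passes one of them exactly when it differs from $c(a)$,
which gives (C1) and (C2). Parts have size $O(\ell)$, so by \cref{obs:cross} the
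boundaries in \cref{lem:extension} have size $O(k\ell)$. The graphs have
$N\ge m\ge2^\ell$ vertices. By \cref{lem:orders}, both logarithmic parameters are
$O(k)$.
\end{proof}

\section{Problems parameterized by linear mim-width}\label{sec:mim}
We prove \cref{thm:mim}, beginning with membership. Fix an order of mim-width at
most $w$. We use the small representatives of~\cite{BV,BTV}.

Given $X\subseteq V_i$, repeatedly discard a vertex whose removal does not change
the set of neighbors outside $V_i$. Call the result a \emph{sketch} of $X$. Each
remaining vertex has a private neighbor across the cut. These pairs form an
induced matching, so a sketch has at most $w$ vertices. A sweep can maintain a
sketch of a growing subset of $V_i$ by inserting the new vertices and discarding
again. The sketch tells whether a later vertex has a neighbor in the set. The same
holds for a sweep from right to left.

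\begin{lemma}
The four problems of \cref{thm:mim} are in XNLP.
\end{lemma}
\begin{proof}
For \textsc{Independent Set} and \textsc{$q$-Coloring}, keep a sketch of the
solution or of each color class. Solution sizes are counted in all cases.

For \textsc{Dominating Set}, guess the solution $S$ and keep a sketch of the part
chosen so far. In round $i$, also guess a set $R_i$ of at most $w$ vertices outside
$V_i$, and check that $R_{i-1}\subseteq R_i\cup(S\cap\{v_i\})$, where
$R_0=\emptyset$. Require that $v_i$ is in $S$ or has a neighbor in the sketch or in
$R_i$. Since $R_N=\emptyset$, downward induction gives $R_i\subseteq S$, so every
accepted set dominates. If $S$ dominates, the sketches of $S\setminus V_i$ from a
right-to-left sweep are valid guesses.

For \textsc{Feedback Vertex Set}, we build the remaining forest as the union of a
set $A$ of at most $3w+2$ \emph{active} vertices and a set $X$ of \emph{retired}
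vertices. We store $A$, a sketch of $X$, the number $|A\cup X|$, and the partition
of $A$ given by the components of $G[A\cup X]$. Round $i$ has two steps.
\begin{enumerate}
\item Activate, one at a time, guessed vertices $v_j\notin A$ with $j\ge i$ and no
neighbor in $X$. Reject if two neighbors of $v_j$ in $A$ lie in one component.
Otherwise update the partition.
\item Retire a guessed subset of $A\cap V_i$.
\end{enumerate}
During the first step $X\subseteq V_{i-1}$. Hence the sketch can perform the test,
and no vertex is activated twice. The set $A\cup X$ always induces a forest, and we
accept if it is large enough at the end.

It remains to show that every induced forest $F$ can be built. Root its trees.
Keep $u\in F$ active during the smallest interval of rounds containing the indices
of $u$ and of its children. Adjacent vertices of $F$ are active in a common round,
so no vertex is activated after a neighbor has retired.

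In round $i$, every active vertex other than $v_i$ and its parent has a child on
the other side of cut $i$. Choose one such child for each of them, and sort the
resulting edges by the depth of the parent modulo $3$. Within one residue, an edge
of $F$ between two endpoints must go from a chosen parent to a chosen child, and
so it is a chosen edge. Each residue therefore gives an induced matching, and
$|A|\le3w+2$. (A related bound on forests across a cut underlies~\cite{JKT}.)
\end{proof}

\begin{lemma}
\textsc{Independent Set}, \textsc{Feedback Vertex Set} and \textsc{$q$-Coloring}
($q\ge3$) are XNLP-hard parameterized by linear mim-width.
\end{lemma}
\begin{proof}
Apply \cref{lem:extension} with the \emph{unary code}. Let $\ell=n-1$ and
$c(a)=1^{a-1}0^{n-a}$, and let $T(a)$ consist of the tests
\[ u_1=\dots=u_a=1\quad(\text{if }a<n),\qquad
   u_{a-1}=\dots=u_{n-1}=0\quad(\text{if }a>1). \]
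The word $c(a')$ passes the first if $a'>a$ and the second if $a'<a$, which
gives~(C1). For~(C2), let $a$ be the position of the first zero of $u$, or $a=n$ if
there is none.

Parts now have at most five vertices. So a matching across a cut has $O(1)$ edges
of the first two kinds in \cref{obs:cross}. For the third kind, fix a variable $i$
and a bit $\varepsilon$. The neighborhoods of test vertices among the vertices
$(i,\cdot,\varepsilon)$ are nested: they are prefixes if $\varepsilon=0$ and
suffixes if $\varepsilon=1$. An induced matching thus has at most one such edge
for each $i$ and $\varepsilon$, and the mim-width is at most $2(k+1)+O(1)$.
\end{proof}

The last reduction is essentially that of~\cite{FGR,BGJJL}.

\begin{lemma}
\textsc{Dominating Set} is XNLP-hard parameterized by linear mim-width.
\end{lemma}
\begin{proof}
For each variable $i$ take a clique on $(i,0),\dots,(i,n)$. For each conflict
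$(i,a,j,a')$ take a vertex adjacent to $(i,d)$ for $d\in[n]\setminus\{a\}$ and to
$(j,d)$ for $d\in[n]\setminus\{a'\}$. The budget is $m$. To dominate the vertices
$(i,0)$, a solution must consist of one vertex per clique, and we may replace
$(i,0)$ by $(i,1)$. It then describes an assignment, and it dominates a conflict
vertex exactly when the assignment avoids that conflict.

In stage $j$, list clique $j$ and then the conflicts $(i,a,j,a')$. An induced
matching across a cut in this stage has at most one clique edge. Its other edges
join the cliques $j-k,\dots,j$ to conflict vertices on the right. A conflict vertex
adjacent to clique $i$ misses only one of $(i,1),\dots,(i,n)$, so each clique
accounts for at most two of these edges. The mim-width is at most $2k+3$.
\end{proof}

\section{Bipartite bandwidth}
We keep the construction of~\cite{BGJJL}, with different constants. Placing its
vertices on the real line replaces the explicit ordering used there.

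\begin{proof}[Proof of \cref{thm:bw}]
For membership, use a sliding window as in~\cite{Saxe}. Guess sequences
$x_1,\dots,x_{|X|}$ in $X$ and $y_1,\dots,y_{|Y|}$ in $Y$ in parallel, remembering
the entries of the last $2k+1$ positions. Check that every neighbor of $x_i$ occurs
among $y_{i-k},\dots,y_{i+k}$, and symmetrically for $y_i$. The set of guessed
vertices is then closed under taking neighbors. By connectivity it contains every
vertex, and the lengths of the sequences exclude repetitions.

For hardness, let $(T,k)$ be an instance of \textsc{Bandwidth} on a tree, with
$1\le k<|V(T)|$. Put
\[ C=k(k+1)(2k+1),\qquad M=(k+1)C+1,\qquad L=M+C. \]
Obtain $T'$ by replacing each edge of $T$ with a path of $2k$ edges and attaching
$2M$ new leaves to each vertex of $T$. Take two copies of $T'$, and join the two
copies of one vertex of $T$. The result is a tree $G$ in which every vertex of $T'$
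has one copy on each side. Let $X$ be the side containing the first copy of $V(T)$.
We claim that $T$ has bandwidth at most $k$ if and only if $G$ has bipartite
bandwidth at most $L$.

Let $f$ be a layout of $T$ of bandwidth at most $k$. Place $v\in V(T)$ at the point
$f(v)$ and its new leaves at $f(v)-\frac12+\frac{j}{2M}$ for $j\in[2M]$. Space the
vertices of each path evenly between its ends. Every edge of $T'$ now has length at
most $\frac12$. A closed interval of length $\frac12$ contains at most $M+1$ new
leaves, since they occupy distinct multiples of $\frac1{2M}$. It meets at most
$k(k+1)$ paths, since there are at most $k+1$ choices for the left end and then $k$
for the right end. So it contains at most $M+1+C=L+1$ vertices. Sorting by position,
with ties broken arbitrarily, therefore gives a layout of $T'$ of bandwidth at most
$L$. Give both copies of each vertex its rank in this layout.

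Conversely, let $\alpha,\beta$ have bipartite bandwidth at most $L$, and order
$V(T)$ by the $\alpha$-values in the first copy. Suppose that an edge $uv$ of $T$
spans at least $k+2$ vertices, including its ends. The path from $u$ to $v$ gives
$|\alpha(u)-\alpha(v)|\le2kL$. The new leaves of the spanned vertices therefore
have distinct $\beta$-values in a range of at most $2(k+1)L+1$ integers. Thus
\[ 2M(k+2)\le2(k+1)(M+C)+1, \]
that is, $2M\le2(k+1)C+1$. This contradicts the choice of $M$.
\end{proof}

This completes the proof of \cref{thm:main}. We end the section by examining the
connectivity assumption.

\begin{remark}\label{rem:gaps}
If $\alpha$ and $\beta$ are only required to be injections into the integers, the
problem is XNLP-complete on all bipartite graphs. The hardness proof is unchanged.
For membership, the components can be laid out separately, and they can be
identified in logarithmic space~\cite{Rei}. Run the window test on each component,
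using sequences of length $k|X\cup Y|+1$ that may contain blanks. Require on each
side as many nonblank entries, all from that component, as the component has
vertices on that side.
\end{remark}

With bijections the components interact. Since $\mathrm{XNLP}\subseteq\mathrm{XP}$,
the next result excludes membership for arbitrary graphs unless
$\mathrm{P}=\mathrm{NP}$.

\begin{proposition}\label{prop:disconnected}
On disconnected graphs, \textsc{Bipartite Bandwidth} is NP-hard for $k=5$.
\end{proposition}
\begin{proof}
Given positive integers $a_i$ in unary with sum $rB$, it is NP-hard to decide
whether they split into $r$ groups of sum $B$, since this contains
\textsc{3-Partition}~\cite{GJ}. An \emph{$a$-comb} is a path $x_1y_1\cdots x_ay_a$
with a leaf attached to each $x_j$. It consists of $a$ consecutive triples, each
with one vertex in $X$ and two in $Y$. Take an $a_i$-comb for each $i$, and take
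\emph{blocks} $Z_0,\dots,Z_r$ isomorphic to $K_{6,6}$. For $j\in[r]$, add a
\emph{link}: a $B$-comb with its sides exchanged, whose path is joined by an edge
to $Z_{j-1}$ at its first vertex and to $Z_j$ at its last.

Given the groups, lay out the blocks in order, each on six positions. Between
$Z_{j-1}$ and $Z_j$, pair the $B$ triples of the link with the $B$ triples of group
$j$, in order. Each pair fills three positions on both sides. Put the two
attachment vertices at the nearer ends of their blocks. No edge is longer than $5$.

Conversely, take valid orderings. If a block occupies positions $I$ in $X$ and $J$
in $Y$, then
\[ \max I\le\min J+5\le\max J\le\min I+5\le\max I, \]
so $I=J$ is an interval of six positions. No edge can jump over it. Hence a
connected subgraph disjoint from a block lies entirely to its left or entirely to
its right. It follows that link $j$ lies between $Z_{j-1}$ and $Z_j$, that no other
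block does, and that each $a_i$-comb lies in at most one of these $r$ gaps, and
then entirely. A gap contains equally many vertices of $X$ and $Y$. Its link has
$B$ more vertices in $X$, so the numbers $a_i$ in the gap sum to $B$. As the total
is $rB$, these groups use all the numbers.
\end{proof}

\section{Conclusion}
Two encodings of one constraint problem suffice for the width results
of~\cite{BGJJL}. Token counts handle pathwidth and linear clique-width. Bit tests
handle the logarithmic parameters and linear mim-width, and these two cases differ
only in whether values are written in binary or in unary.

We have not addressed the question, raised in~\cite{BGJJL}, whether
\textsc{Feedback Vertex Set} belongs to XNLP for the logarithmic parameters. It
would also be interesting to determine the complexity of \textsc{Bipartite
Bandwidth} on forests, since \cref{prop:disconnected} uses dense blocks.

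\begin{thebibliography}{99}
\bibitem{BV} R.~Belmonte and M.~Vatshelle. Graph classes with structured
neighborhoods and algorithmic applications. \emph{Theor. Comput. Sci.} 511, 2013.
\bibitem{BCW} H.~L. Bodlaender, G.~Cornelissen and M.~van der Wegen. Problems hard
for treewidth but easy for stable gonality. \emph{WG} 2022. arXiv:2202.06838.
\bibitem{BGJJL} H.~L. Bodlaender, C.~Groenland, H.~Jacob, L.~Jaffke and P.~T. Lima.
XNLP-completeness for parameterized problems on graphs with a linear structure.
arXiv:2201.13119, 2022. Our comparisons refer to this version.
\bibitem{BGNS} H.~L. Bodlaender, C.~Groenland, J.~Nederlof and C.~M.~F. Swennenhuis.
Parameterized problems complete for nondeterministic FPT time and logarithmic
space. \emph{FOCS} 2021. arXiv:2105.14882.
\bibitem{BHO} H.~L. Bodlaender, T.~Hanaka and Y.~Otachi. Hardness proofs for XNLP
and XALP using Generalized Unary Bin Packing. arXiv:2612.16622, 2026.
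\bibitem{BS} H.~L. Bodlaender and K.~Szil\'agyi. XALP-completeness of parameterized
problems on planar graphs. arXiv:2402.03087, 2024.
\bibitem{BGP} H.~Broersma, P.~A. Golovach and V.~Patel. Tight complexity bounds for
FPT subgraph problems parameterized by the clique-width. \emph{Theor. Comput. Sci.}
485, 2013.
\bibitem{BTV} B.-M. Bui-Xuan, J.~A. Telle and M.~Vatshelle. Fast dynamic
programming for locally checkable vertex subset and vertex partitioning problems.
\emph{Theor. Comput. Sci.} 511, 2013.
\bibitem{DLSV} M.~Dom, D.~Lokshtanov, S.~Saurabh and Y.~Villanger. Capacitated
domination and covering: a parameterized perspective. \emph{IWPEC} 2008.
\bibitem{EST} M.~Elberfeld, C.~Stockhusen and T.~Tantau. On the space and circuit
complexity of parameterized problems: classes and completeness.
\emph{Algorithmica} 71, 2015.
\bibitem{FGLS10} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov and S.~Saurabh.
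Intractability of clique-width parameterizations. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{FGLS14} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov and S.~Saurabh. Almost
optimal lower bounds for problems parameterized by clique-width.
\emph{SIAM J. Comput.} 43, 2014.
\bibitem{FGR} F.~V. Fomin, P.~A. Golovach and J.-F. Raymond. On the tractability of
optimization problems on $H$-graphs. \emph{Algorithmica} 82, 2020.
\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}.
Freeman, 1979.
\bibitem{Gur} F.~Gurski. Linear layouts measuring neighbourhoods in graphs.
\emph{Discrete Math.} 306, 2006.
\bibitem{JKT} L.~Jaffke, O.~Kwon and J.~A. Telle. Mim-width II. The feedback vertex
set problem. \emph{Algorithmica} 82, 2020.
\bibitem{Kin} N.~G. Kinnersley. The vertex separation number of a graph equals its
path-width. \emph{Inf. Process. Lett.} 42, 1992.
\bibitem{KR} D.~Kobler and U.~Rotics. Edge dominating set and colorings on graphs
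with fixed clique-width. \emph{Discrete Appl. Math.} 126, 2003.
\bibitem{LMS} D.~Lokshtanov, D.~Marx and S.~Saurabh. Known algorithms on graphs of
bounded treewidth are probably optimal. \emph{ACM Trans. Algorithms} 14, 2018.
\bibitem{PW} M.~Pilipczuk and M.~Wrochna. On space efficiency of algorithms working
on structural decompositions of graphs. \emph{ACM Trans. Comput. Theory} 9, 2018.
\bibitem{Rei} O.~Reingold. Undirected connectivity in log-space. \emph{J. ACM} 55,
2008.
\bibitem{Saxe} J.~B. Saxe. Dynamic-programming algorithms for recognizing
small-bandwidth graphs in polynomial time. \emph{SIAM J. Algebraic Discrete
Methods} 1, 1980.
\bibitem{Wanke} E.~Wanke. $k$-NLC graphs and polynomial algorithms.
\emph{Discrete Appl. Math.} 54, 1994.
\end{thebibliography}
\end{document}
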